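\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{question}{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Ad}{\operatorname{Ad}}

\title[Homotopy and amenable traces]{A note on homotopy and the quasidiagonality of amenable traces}
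\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the property that all amenable traces are quasidiagonal is not invariant under homotopy, even among separable unital residually finite dimensional $C^*$-algebras. This answers a question of Neagu. We also characterise the separable $C^*$-algebras from which the property does pass to every homotopy dominated algebra.
\end{abstract}

\maketitle

\section*{Introduction}

Voiculescu proved in \cite{Voi} that quasidiagonality of a $C^*$-algebra depends only on its homotopy type. For traces, Brown introduced quasidiagonality in \cite{Brown} as the operator norm counterpart of amenability, and asked whether the two notions agree. They do for faithful traces on separable exact $C^*$-algebras satisfying the UCT \cite{TWW,Gabe,Sch}, and for all traces on cones \cite{BCW}.

Neagu showed in \cite{Neagu} that the result for cones is part of a wider homotopy principle. Let $A$ be separable and exact, with a faithful amenable trace $\tau$. His Theorem A says that $\tau$ is quasidiagonal as soon as $\tau\circ\sigma$ is, for some endomorphism $\sigma$ homotopic to $\id_A$. His Theorem B says that if $A$ is homotopy dominated by an algebra $B$ on which all amenable traces are quasidiagonal, then the same holds on $A$. He asked whether the extra hypotheses are needed.

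\begin{question}[{\cite[Question 2]{Neagu}}]\label{q}
Let $A$ and $B$ be homotopy equivalent separable $C^*$-algebras. If every amenable trace on $B$ is quasidiagonal, must the same be true on $A$?
\end{question}

The best positive answer we know of is due to Shulman \cite{Shu}, who removed the faithful trace and showed that exactness of either $A$ or $B$ is enough. In the other direction, Ozawa \cite{Oz} proved that the hyperfinite $\mathrm{II}_1$-factor is not quasidiagonal, so Brown's question has a negative answer. Moradi \cite{Mor} then found an amenable trace which is not quasidiagonal on a residually finite dimensional (RFD) algebra. These examples leave Question \ref{q} open, since a counterexample must contain algebras of both kinds in one homotopy class. Our first result provides such a class.

\begin{mainthm}\label{thmA}
There are homotopy equivalent separable unital RFD $C^*$-algebras $A$ and $B$ such that every trace on $B$ is quasidiagonal, while $A$ has a faithful amenable tracial state which is not quasidiagonal.
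\end{mainthm}

Thus exactness cannot simply be deleted from either of Neagu's theorems. Our second result gives the optimal replacement for it. Roughly, a trace is \emph{robustly quasidiagonal} if each of its amenable approximations can, after taking direct sums, be perturbed in $2$-norm to a quasidiagonal one (Definition \ref{defn}).

\begin{mainthm}\label{thmB}
For an amenable trace $\rho$ on a separable $C^*$-algebra $B$, the following are equivalent.
\begin{enumerate}[(i)]
\item $\rho$ is robustly quasidiagonal.
\item If $A$ is separable and $\alpha:A\to B$, $\beta:B\to A$ are $^*$-homomorphisms with $\beta\circ\alpha$ homotopic to $\id_A$, then every amenable trace $\tau$ on $A$ with $\tau\circ\beta=\rho$ is quasidiagonal.
\item Statement (ii) holds whenever, in addition, $\alpha\circ\beta=\id_B$.
\end{enumerate}
In particular, all amenable traces on $B$ are robustly quasidiagonal if and only if all amenable traces are quasidiagonal on every separable $C^*$-algebra homotopy dominated by (equivalently, homotopy equivalent to) $B$.
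\end{mainthm}

Since domination is transitive, the property that all amenable traces are \emph{robustly} quasidiagonal is homotopy invariant. It is the weakest homotopy invariant property which implies the one in Question \ref{q}. The theorems of Neagu and Shulman quoted above are special cases of the following consequence.

\begin{maincor}\label{corC}
Let $A$ be a separable $C^*$-algebra.
\begin{enumerate}[(i)]
\item Let $\tau$ be an amenable trace on $A$ and let $\sigma$ be an endomorphism homotopic to $\id_A$. If $\tau\circ\sigma$ is quasidiagonal and $\pi_{\tau\circ\sigma}(A)''$ is injective, then $\tau$ is quasidiagonal. The injectivity is automatic if $A$ is locally reflexive.
\item Let $B_1,\dots,B_n$ be separable locally reflexive $C^*$-algebras on which all amenable traces are quasidiagonal. If $A$ is homotopy dominated by the full free product $B_1*\dots*B_n$, then all amenable traces on $A$ are quasidiagonal.
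\end{enumerate}
\end{maincor}

The algebra $B$ in Theorem \ref{thmA} is a completion of the group algebra of
\[
G=\Z[\tfrac12]^3\rtimes(\SL_3(\Z)\times\Z),
\]
where the generator of $\Z$ acts as multiplication by $2$. The full completion gives a second counterexample, in which even the weaker MF property is lost.

\begin{mainthm}\label{thmD}
Every trace on $C^*(G)$ is quasidiagonal, but the homotopy equivalent algebra $C^*(G)*C_0((0,1])$ has an amenable trace which is not MF.
\end{mainthm}

So the property that all hyperlinear traces are MF is not homotopy invariant either. Shulman \cite{Shu} showed that it does pass from $B$ to $A$ when $B$ is nuclear.

Several ideas are borrowed. The use of property (T) to extract exact multiplicities from operator norm approximations comes from \cite{Oz,Mor}. The implication (i)$\Rightarrow$(ii) of Theorem \ref{thmB} rests on a special case of Shulman's homotopy lifting theorem, whose proof in \cite{Shu} also uses mapping cylinders. The obstruction in Theorem \ref{thmD} is the one behind Eckhardt's non-MF groups \cite{Eck} (see \cite[Appendix A]{FSS}), and $G$ is used for a different purpose in \cite{Pin}. The new point is that the obstruction can be invisible to all traces on $B$, and yet be detected by a trace on a mapping cylinder.

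\section{Preliminaries and the injective case}

As in \cite{Neagu}, a \emph{trace} is a positive contractive tracial functional, and cpc stands for completely positive and contractive. We write $\tr$ and $\|\cdot\|_2$ for the normalised trace and $2$-norm on $\M_k$, and $\Tr$ and $\|\cdot\|_{\HS}$ for the unnormalised ones on any Hilbert space.

\begin{defn}\label{defn}
Let $A$ be separable and let $\phi_n:A\to\M_{k(n)}$ be cpc maps with $\tr\circ\phi_n\to\tau$ pointwise.
\begin{enumerate}[(i)]
\item $(\phi_n)$ is an \emph{amenable approximation} of $\tau$ if $\|\phi_n(ab)-\phi_n(a)\phi_n(b)\|_2\to0$ for all $a,b\in A$. It is a \emph{quasidiagonal approximation} if this holds in operator norm. The trace $\tau$ is \emph{amenable}, or \emph{quasidiagonal}, if it has an approximation of that kind.
\item A \emph{mixture} of $(\phi_n)$ is a sequence whose $n$th term is a finite direct sum of maps $\phi_m$ with $m\geq n$, repetitions being allowed.
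\item $(\phi_n)$ is \emph{correctable} if there is a quasidiagonal approximation $\psi_n:A\to\M_{k(n)}$ with $\|\psi_n(a)-\phi_n(a)\|_2\to0$ for all $a\in A$.
\item An amenable trace is \emph{robustly quasidiagonal} if each of its amenable approximations has a correctable mixture.
\end{enumerate}
\end{defn}

A mixture of an amenable approximation of $\tau$ is again one. Mixtures of mixtures are mixtures, and mixtures of correctable sequences are correctable. By passing to tails, we see that $\tau$ is robustly quasidiagonal if and only if the following holds. For every amenable approximation $(\phi_n)$ of $\tau$, finite set $F\subset A$ and $\epsilon>0$, there are a finite direct sum $\phi$ of terms of $(\phi_n)$ and a cpc map $\psi$ into the same matrix algebra with
\begin{equation}\label{local}
\|\psi(ab)-\psi(a)\psi(b)\|<\epsilon,\qquad\|\psi(a)-\phi(a)\|_2<\epsilon\qquad(a,b\in F).
\end{equation}

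Let $A$ act on $\HH$ and let $P_n$ be non-zero finite rank projections. The multiplicative defect of the compression $a\mapsto P_naP_n$ is $P_na(1-P_n)bP_n$. Hence the compressions are asymptotically multiplicative in norm if and only if $\|[P_n,a]\|\to0$ for all $a$. They are asymptotically multiplicative in $2$-norm if and only if
\begin{equation}\label{folner}
\|[P_n,a]\|_{\HS}=o(\|P_n\|_{\HS})\qquad(a\in A).
\end{equation}
It is enough to check \eqref{folner} on generators. When it holds, every weak$^*$ cluster point of the functionals $\Tr(P_n\,\cdot\,)/\Tr P_n$ is an amenable trace.

\begin{lemma}\label{glimm}
Let $A\subset\mathcal B(H)$ be separable, and let it act on $\HH=(H\otimes\ell^2)\oplus\ell^2$ by $a\mapsto(a\otimes1)\oplus0$. If $\tau$ is a quasidiagonal trace on $A$, there are finite rank projections $P_n$ on $\HH$ with $\Tr P_n\to\infty$ and
\[
\|[P_n,a]\|\to0,\qquad\Tr(P_na)/\Tr P_n\to\tau(a)\qquad(a\in A).
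\]
\end{lemma}

\begin{proof}
We may assume that $H$ is separable. The unitisation of $A$ acts faithfully on $\HH$ and contains no non-zero compact operator. By Glimm's lemma \cite[Proposition 1.7.1]{BO}, every cpc map $A\to\M_k$ is therefore a point-norm limit of maps $V^*(\cdot)V$ with $V:\mathbb C^k\to\HH$ an isometry. Apply this to a quasidiagonal approximation, amplified so that $k(n)\to\infty$.
\end{proof}

If a discrete group $\Lambda$ has property (T), there are a finite set $S\subset\Lambda$ and $\kappa>0$ with the following property. In any unitary representation $U$, the distance from a vector $\xi$ to the fixed vectors is at most $\kappa^{-1}\max_{g\in S}\|U_g\xi-\xi\|$. We call $(S,\kappa)$ a Kazhdan pair. Both $\SL_3(\Z)$ and $\Z^3\rtimes\SL_3(\Z)$ have property (T) \cite[Example 1.7.4]{BHV}. The first estimate below goes back to Kirchberg \cite{Kir}, and the second is a form of the estimates in \cite[Section 4]{Mor}.

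\begin{lemma}\label{kazhdan}
Let $(S,\kappa)$ be a Kazhdan pair for $\Lambda$, and let $U$ be a direct sum of finite dimensional unitary representations of $\Lambda$ on $\HH$. Let $E$ be the orthogonal projection of the Hilbert--Schmidt operators onto those in $U(\Lambda)'$. Then $E$ is positive and contractive in operator norm. If $P$ is a finite rank projection, then $Q=1_{(1/2,1]}(E(P))$ is a finite rank projection in $U(\Lambda)'$, and
\begin{align}
\|P-Q\|_{\HS}&\leq2\kappa^{-1}\max_{g\in S}\|[P,U_g]\|_{\HS},\label{k1}\\
\|E(P)-Q\|&\leq2\kappa^{-2}\max_{g\in S}\|[P,U_g]\|^2.\label{k2}
\end{align}
\end{lemma}

\begin{proof}
Write $\HH=\bigoplus_xK_x\otimes L_x$, where $\Lambda$ acts on the spaces $K_x$ by inequivalent irreducible representations $\pi_x$. Let $z_x$ be the projection onto the $x$th summand. By Schur's lemma,
\[
E(T)=\bigoplus_x1\otimes(\tr\otimes\id)(z_xTz_x),
\]
so $E$ is positive and contractive. As $E(P)$ is compact, $Q$ has finite rank.

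For any finite rank projection $R$ we have
\[
\|R-E(P)\|_{\HS}^2=\Tr\big(R(1-2E(P))\big)+\Tr\big(E(P)^2\big),
\]
and this is least for $R=Q$. Hence $\|P-Q\|_{\HS}\leq2\|P-E(P)\|_{\HS}$, and property (T) for $\Ad U$ gives \eqref{k1}.

Now put $\delta=\max_{g\in S}\|[P,U_g]\|$ and fix $x$. Let $\Omega\in\overline{K_x}\otimes K_x$ be the canonical invariant unit vector, and define the isometry $W:L_x\to\overline{K_x}\otimes\HH$ by $W\eta=\Omega\otimes\eta$. Its range is the space of fixed vectors of $\overline{\pi_x}\otimes U$, and
\[
y:=(\tr\otimes\id)(z_xPz_x)=W^*(1\otimes P)W.
\]
Each $g\in S$ moves $(1\otimes P)W\eta$ by at most $\delta\|\eta\|$. Therefore
\[
\|y-y^2\|=\|(1-WW^*)(1\otimes P)W\|^2\leq\kappa^{-2}\delta^2.
\]
Since $\min(r,1-r)\leq2(r-r^2)$ on $[0,1]$, we obtain \eqref{k2}.
\end{proof}

We end this section with two sources of robustly quasidiagonal traces. The first isolates the use of Connes' theorem in \cite{Neagu}.

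\begin{prop}\label{injective}
Let $\rho$ be a quasidiagonal trace on a separable $C^*$-algebra $B$. If $\pi_\rho(B)''$ is injective, then $\rho$ is robustly quasidiagonal.
\end{prop}

\begin{proof}
Let $(\phi_n)$ be an amenable approximation of $\rho$, and let $(\psi_n)$ be a quasidiagonal one. After amplifying, we may assume that $\phi_n$ and $\psi_n$ have the same codomain $\M_{k(n)}$. The two sequences induce $^*$-homomorphisms into a tracial ultraproduct of the $\M_{k(n)}$, which is a finite factor. Both have trace $\rho$, so both extend normally to $\pi_\rho(B)''$, which is hyperfinite by \cite{Con}.

Two $^*$-homomorphisms with the same trace from a finite dimensional algebra into a finite factor are unitarily equivalent. Our two maps are therefore approximately unitarily equivalent in $2$-norm. Lifting a suitable unitary to a sequence of unitaries $(w_n)$, we get \eqref{local} with $\phi=\phi_n$ and $\psi=\Ad(w_n)\circ\psi_n$ for some $n$.
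\end{proof}

\begin{prop}\label{free}
If all amenable traces on the separable $C^*$-algebras $B_1$ and $B_2$ are robustly quasidiagonal, then the same holds on $B_1*B_2$.
\end{prop}

\begin{proof}
Take an amenable approximation of a trace on $B_1*B_2$. Passing to a mixture twice, we obtain $(\phi_n)$ whose restrictions to $B_1$ and $B_2$ are both correctable, say by $(\psi_n^1)$ and $(\psi_n^2)$. Unital completely positive maps into $\M_k$ have a common completely positive extension to the unital full free product \cite{Boca}. Applied to the unitisations, this gives cpc maps $\psi_n$ on $B_1*B_2$ extending $\psi^1_n$ and $\psi_n^2$.

The induced map into $\prod\M_{k(n)}/\bigoplus\M_{k(n)}$ has $B_1$ and $B_2$ in its multiplicative domain, so it is a $^*$-homomorphism. Modulo the sequences tending to $0$ in $2$-norm, $(\psi_n)$ and $(\phi_n)$ induce $^*$-homomorphisms which agree on $B_1\cup B_2$, and hence everywhere. Thus $(\phi_n)$ is correctable.
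\end{proof}

\section{Traces and representations of the group}

Put $N=\Z[\frac12]^3$ and $\Sigma=\SL_3(\Z)$. Then $G=N\rtimes(\Sigma\times\langle t\rangle)$, where $t$ acts on $N$ as multiplication by $2$. The group $G$ is generated by $t$ and the property (T) subgroup $\Gamma=\Z^3\rtimes\Sigma$. Conjugation by $t$ restricts to the endomorphism
\[
\theta:\Gamma\to\Gamma,\qquad\theta(v,s)=(2v,s).
\]
We write $\Sigma(l)$ for the kernel of $\Sigma\to\SL_3(\Z/l)$.

We first determine enough about the traces on $G$ to see that they are all quasidiagonal. The main input is Bekka's theorem \cite[Theorem 3]{Bek}: an extreme tracial state on $C^*(\Sigma)$ is either the regular trace $\delta_1$ or factors through some $\Sigma/\Sigma(l)$. The description of invariant measures on the torus in Case 1 below is known (see \cite{Bur}), and we include the short argument.

\begin{prop}\label{traces}
Every tracial state on $C^*(G)$ is a weak$^*$ limit of normalised traces of finite dimensional representations.
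\end{prop}

\begin{proof}
The set $\mathcal K$ of such limits is closed and convex. It contains every tracial state which factors through a virtually abelian quotient of $G$, since the extreme traces of such a quotient have finite dimensional GNS representations. We will also use the following fact.
\begin{itemize}
\item[$(*)$] If a trace $\tau$ on a group restricts to $\delta_1$ on a subgroup $\Lambda$, and $g$ has infinitely many conjugates in $g\Lambda$, then $\tau(g)=0$.
\end{itemize}
Indeed, these conjugates are orthonormal in the GNS space and all have inner product $\tau(g)$ with the cyclic vector, so Bessel's inequality applies.

By the Krein--Milman theorem, it suffices to show that an extreme tracial state $\tau$ lies in $\mathcal K$. Let $\pi$ be its GNS representation, so that $\pi(G)''$ is a finite factor. For $m\geq1$, let $q_m\in\pi(G)''$ be the projection onto the vectors fixed by $m\Z^3$. It commutes with $\pi(\Gamma)$. Moreover $\pi(t)q_m\pi(t)^*=q_{2m}\geq q_m$, so $q_{2m}=q_m$ by finiteness. Thus $q_m$ is central, and is $0$ or $1$.

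\emph{Case 1: $q_m=0$ for all $m$.} The restriction of $\tau$ to $\Z^3$ is the Fourier transform of a $\Sigma$-invariant probability measure $\mu$ on $(\mathbb R/\Z)^3$ which gives no mass to torsion points. Fix $j\geq1$. For $c\in\Z$, the sets
\[
Z_c=\{x:j(x_2-cx_1)=jx_3=0\}
\]
are $\Sigma$-translates of each other, and any two meet only in torsion points. Hence $\mu(Z_0)=0$. The vectors $j(1,a,b)$ lie in the $\Sigma$-orbit of $(j,0,0)$. Averaging over $1\leq a,b\leq n$ and letting $n\to\infty$ gives
\[
\tau\big((j,0,0)\big)=\int_{Z_0}\exp(2\pi ijx_1)\,d\mu(x)=0.
\]
Every non-zero element of $N$ is conjugate in $G$ to some $(j,0,0)$, so $\tau|_N=\delta_1$. An element $g\notin N$ acts non-trivially on the torsion-free group $N$, so it has infinitely many conjugates in $gN$. By $(*)$, $\tau=\delta_1$. This lies in $\mathcal K$ because $G$ is finitely generated and linear, hence residually finite.

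\emph{Case 2: $q_m=1$ for some $m$.} We may take $m$ odd. Then $\tau$ factors through
\[
G/mN=C\rtimes\Sigma,\qquad C=(\Z/m)^3\rtimes\langle t\rangle.
\]
If $m$ divides $l$, then $\Sigma(l)$ commutes with $C$ and is normal in $C\rtimes\Sigma$, with virtually cyclic quotient. So the projection onto the $\Sigma(l)$-fixed vectors is $0$ or $1$. If it is $1$ for some such $l$, then $\tau\in\mathcal K$.

Otherwise no congruence subgroup fixes a non-zero vector. By Bekka's theorem, $\tau|_\Sigma$ is a countable convex combination of $\delta_1$ and traces of congruence quotients, so $\tau|_\Sigma=\delta_1$. Let $c\in C$ and $1\neq s\in\Sigma$. As $s$ has infinite conjugacy class in $\Sigma$, conjugating $cs$ by the finite index subgroup $\Sigma(m)$ produces infinitely many elements of $cs\Sigma$. Hence $\tau(cs)=0$ by $(*)$.

For multiples $l$ of $m$, put $\tau_l(cs)=\tau(c)$ if $s\in\Sigma(l)$, and $\tau_l(cs)=0$ otherwise. This is the extension by zero of the invariant trace $\tau|_C$ to the virtually cyclic group $C\rtimes\SL_3(\Z/l)$, so $\tau_l\in\mathcal K$. Since $\tau_l\to\tau$ pointwise, $\tau\in\mathcal K$.
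\end{proof}

Next we find representations of $G$ in which $t$ moves the irreducible pieces of $\Gamma$ around a long cycle. For an odd prime $p$, the map $\theta$ induces an automorphism of the quotient $\Gamma_p=\F_p^3\rtimes\SL_3(\F_p)$ of $\Gamma$. The \emph{period} of an irreducible representation $\pi$ of $\Gamma_p$ is the least $L\geq1$ with $\pi\circ\theta^L\cong\pi$.

\begin{lemma}\label{periods}
As $p$ and $\pi$ vary, the periods are unbounded.
\end{lemma}

\begin{proof}
Let $s\in\SL_3(\F_p)$ be a unipotent Jordan block, and take $v\in\F_p^3$ outside the range of $s-1$. Suppose that $(w,s')$ conjugates $(v,s)$ to $\theta^j(v,s)$. Then $s'$ commutes with $s$, and $2^jv=s'v+(1-s)w$. So $s'$ is a polynomial in $s-1$, whose constant term $\lambda$ satisfies $\lambda^3=\det s'=1$. Working modulo the range of $s-1$ gives $2^j=\lambda$, and hence $8^j=1$ in $\F_p$.

If all periods were at most $n$, then $\theta^{n!}$ would fix every irreducible character of $\Gamma_p$, and so every conjugacy class. This is impossible for $p>8^{n!}$.
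\end{proof}

Choose such representations $\pi_n$, with periods $2\leq L_1<L_2<\cdots$, and regard them as representations of $\Gamma$. The representations $\pi_n\circ\theta^k$ with $0\leq k<L_n$ are irreducible and pairwise inequivalent. We single out half of each cycle:
\[
X=\{\pi_n\circ\theta^k:n\geq1,\ 0\leq k<\lfloor L_n/2\rfloor\}.
\]
For a unitary representation $U$ of $G$, let $e_U$ be the projection onto the closed span of the isotypic subspaces of $U|_\Gamma$ belonging to $X$.

The sum $\bigoplus_{k=0}^{L_n-1}\pi_n\circ\theta^k$ extends to a representation $u_n$ of the quotient $\Gamma_p\rtimes_\theta\langle t\rangle$ of $G$, where $p$ is the prime belonging to $\pi_n$. Here $t$ maps summand $k+1$ identically onto summand $k$, and maps summand $0$ onto summand $L_n-1$ by a unitary intertwining $\pi_n$ with $\pi_n\circ\theta^{L_n}$. The projection $e_{u_n}$ commutes with $u_n(\Gamma)$, and
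\begin{equation}\label{arc}
\|[e_{u_n},u_n(t)]\|_{\HS}^2=2\dim\pi_n=\frac{2}{\lfloor L_n/2\rfloor}\,\|e_{u_n}\|_{\HS}^2.
\end{equation}
So in $2$-norm one can cut out half of a cycle. In operator norm one cannot.

\begin{prop}\label{half}
Let $U$ be a direct sum of finite dimensional unitary representations of $G$. If $P_i$ are non-zero finite rank projections with $\|[P_i,U_g]\|\to0$ for all $g\in G$, then
\[
\limsup_i\frac{\Tr(P_ie_U)}{\Tr P_i}\leq\frac12.
\]
\end{prop}

\begin{proof}
In a finite dimensional representation of $G$, the commutant of $\theta(\Gamma)$ contains the commutant of $\Gamma$ and is conjugate to it, so the two are equal. By compressing to finite sums of summands, we see that the same holds for $U$. Thus $U_t$ normalises $U(\Gamma)'$, and $\Ad U_t$ commutes with the map $E$ of Lemma \ref{kazhdan} for $\Lambda=\Gamma$.

Write $P=P_i$, let $Q$ be as in that lemma, and put $\delta=\max_{g\in S\cup\{t\}}\|[P,U_g]\|$. By \eqref{k2}, for large $i$,
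\[
\|U_tQU_t^*-Q\|\leq\|E(U_tPU_t^*-P)\|+2\|E(P)-Q\|\leq\delta+4\kappa^{-2}\delta^2<1.
\]
So $Q$ and $U_tQU_t^*$ are unitarily equivalent in $U(\Gamma)'$. The representations $\nu$ and $\nu'$ of $\Gamma$ on their ranges are therefore equivalent. On the other hand, $U_t$ intertwines $\nu$ with $\nu'\circ\theta$. Hence $\nu\cong\nu\circ\theta$.

It follows that $\pi_n\circ\theta^{k+1}$ occurs in $\nu$ at least as often as $\pi_n\circ\theta^k$ does. Going around the cycle, we see that this multiplicity is independent of $k$. Since $X$ contains at most half of each cycle, $\Tr(Qe_U)\leq\frac12\Tr Q$.

Finally, $[P,U_g]$ has rank at most $2\Tr P$, so \eqref{k1} gives $\|P-Q\|_{\HS}\leq2\sqrt2\,\kappa^{-1}\delta\|P\|_{\HS}$. Therefore
\[
\|e_UP\|_{\HS}\leq\tfrac1{\sqrt2}\|Q\|_{\HS}+\|P-Q\|_{\HS}\leq\big(\tfrac1{\sqrt2}+o(1)\big)\|P\|_{\HS}.\qedhere
\]
\end{proof}

\section{Main results}

For Theorem \ref{thmA}, we adjoin the projection of Proposition \ref{half} along a cone. This leaves the homotopy type unchanged, but allows traces to see the projection.

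\begin{proof}[Proof of Theorem \ref{thmA}]
Let $u$ be the direct sum of one representative of each equivalence class of finite dimensional unitary representations of $G$, the $u_n$ among them. Put $e=e_u$ and
\[
B=C^*(u(G)),\qquad D=C^*(B,e),\qquad A=\{f\in C([0,1],D):f(0)\in B\}.
\]
These algebras are separable and unital. They are RFD, because $e$ preserves each summand of $u$. Let $\alpha=\ev_0:A\to B$, and let $\beta:B\to A$ be the inclusion as constant functions. Then $\alpha\circ\beta=\id_B$, and the maps $f\mapsto f(r\,\cdot\,)$, for $r\in[0,1]$, form a homotopy from $\beta\circ\alpha$ to $\id_A$.

Every finite dimensional representation of $G$ factors through $B$. So Proposition \ref{traces} shows that every tracial state on $B$ is quasidiagonal. Adding zero representations gives the same for all traces.

Define $h\in A$ by $h(r)=re$. We claim that
\begin{equation}\label{bound}
\tau(h)\leq\tfrac12\quad\text{for every quasidiagonal trace $\tau$ on $A$.}
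\end{equation}
Apply Lemma \ref{glimm} to the direct sum of the evaluations at rational points, obtaining projections $P_i$. Let $G$ act through the constant functions, and trivially on the summand where $A$ acts as zero. This representation $U$ is a direct sum of finite dimensional ones, and $\|[P_i,U_g]\|\to0$ for all $g\in G$. Since $h$ acts as a direct sum of operators $re$ and $0$, we have $h\leq e_U$. Proposition \ref{half} now gives \eqref{bound}.

Next consider $e_{u_n}$ as a finite rank projection on the space of $u$, supported on the summand $u_n$. It lies under $e$ and commutes with $u(\Gamma)$. By \eqref{arc}, these projections satisfy \eqref{folner} for $D$. Hence $D$ has an amenable tracial state $\tau_D$ with $\tau_D(e)=1$.

As $A$ is separable and RFD, a countable convex combination of finite dimensional traces gives a faithful amenable tracial state $\tau_0$ on $A$. Then
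\[
\tau=\tfrac34\,\tau_D\circ\ev_1+\tfrac14\,\tau_0
\]
is a faithful amenable tracial state with $\tau(h)\geq\frac34$. By \eqref{bound}, it is not quasidiagonal.
\end{proof}

In this example $\sigma=\beta\circ\alpha$ is homotopic to $\id_A$ and $\tau\circ\sigma$ is quasidiagonal. So \cite[Theorem A]{Neagu} also fails without exactness.

We turn to Theorem \ref{thmB}. The next lemma is a special case of the completely positive homotopy lifting theorem of \cite{Shu}, and extends the result for cones in \cite{BCW}. We give a direct proof.

\begin{lemma}[cf.\ \cite{Shu}]\label{lifting}
Let $(\phi_n)$ be an amenable approximation of a trace $\tau$ on a separable $C^*$-algebra $A$. Let $(\sigma_r)_{r\in[0,1]}$ be a homotopy of endomorphisms with $\sigma_1=\id_A$. If $(\phi_n\circ\sigma_0)$ is correctable, then $\tau$ is quasidiagonal.
\end{lemma}

\begin{proof}
Let $M=\prod\M_{k(n)}/\bigoplus\M_{k(n)}$, and let $J\subset M$ be the ideal given by the sequences tending to $0$ in $2$-norm. Let $\Phi:A\to M$ be induced by $(\phi_n)$, and let $\Psi:A\to M$ be induced by a correction of $(\phi_n\circ\sigma_0)$. Then $\Psi$ is a $^*$-homomorphism. Modulo $J$, the map $\Phi$ is multiplicative and $\Psi=\Phi\circ\sigma_0$. Put $C=C^*(1,\Phi(A),\Psi(A))$, and let $(e_\lambda)$ be an approximate unit of $C\cap J$ which is quasicentral in $C$.

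Fix a finite set $F\subset A$ and $\epsilon>0$. Choose $0=r_0<\dots<r_m=1$ with $\|\sigma_{r_j}(a)-\sigma_{r_{j-1}}(a)\|\leq\epsilon$ for $a\in F$. Let $f_0,\dots,f_m$ be the piecewise linear partition of unity on $[0,1]$ with $f_j(r_i)=\delta_{ij}$. Put $\Phi_0=\Psi$ and $\Phi_j=\Phi\circ\sigma_{r_j}$ for $j\geq1$, and define
\[
\Theta(a)=\sum_{j=0}^mh_j^{1/2}\Phi_j(a)h_j^{1/2},\qquad h_j=f_j(1-e_\lambda).
\]
If we lift $e_\lambda$ to a sequence of positive contractions, the same formula gives a lift of $\Theta$ by cpc maps $\chi_n:A\to\M_{k(n)}$. Modulo $J$ we have $h_j=\delta_{jm}$, so $\Theta=\Phi$ modulo $J$. Thus $\tr\circ\chi_n\to\tau$, for every $\lambda$.

As $\lambda\to\infty$, the $h_j$ asymptotically commute with $C$. For $j\geq1$ we have $f_j(0)=0$, so $\|h_jx\|\to0$ for $x\in C\cap J$. Also $\sum_jh_j=1$, and $h_ih_j=0$ when $|i-j|\geq2$. Hence for $a,b\in F$, up to errors tending to $0$ in norm,
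\begin{align*}
\Theta(ab)-\Theta(a)\Theta(b)&\approx\sum_{i,j}h_ih_j\Phi_i(a)\big(\Phi_i(b)-\Phi_j(b)\big)\\
&=\sum_{j=1}^mh_{j-1}h_j\big(\Phi_j(a)-\Phi_{j-1}(a)\big)\big(\Phi_j(b)-\Phi_{j-1}(b)\big).
\end{align*}
In the term $j=1$, the factor $h_1$ allows us to replace $\Phi_0$ by $\Phi\circ\sigma_0$. The sum is then asymptotically $\sum_jg_jx_jg_j$, where $g_j=(h_{j-1}h_j)^{1/2}$ and $\|x_j\|\leq\epsilon^2$. Since $\sum_jg_j^2\leq1$, this has norm at most $\epsilon^2$.

So for $\lambda$ large, and then $n$ large, $\chi_n$ is $2\epsilon^2$-multiplicative on $F$ in operator norm, and $\tr\circ\chi_n$ is within $\epsilon$ of $\tau$ on $F$.
\end{proof}

For the converse direction of Theorem \ref{thmB}, we build a mapping cylinder which records a given amenable approximation. Property (T) then forces any quasidiagonal approximation on the cylinder to be close to a mixture of it.

\begin{proof}[Proof of Theorem \ref{thmB}]
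(i)$\Rightarrow$(ii). Let $(\phi_n)$ be an amenable approximation of $\tau$. Then $(\phi_n\circ\beta)$ is an amenable approximation of $\rho$. After replacing $(\phi_n)$ by a mixture, we may assume that $(\phi_n\circ\beta)$ is correctable. Then so is $(\phi_n\circ\beta\circ\alpha)$, and Lemma \ref{lifting} applies.

(ii)$\Rightarrow$(iii) is trivial.

(iii)$\Rightarrow$(i). Let $\phi_n:B\to\M_{k(n)}$ be an amenable approximation of $\rho$. We verify \eqref{local}.

By Dirichlet's theorem, there are distinct primes $p_n\equiv-1\pmod{k(n)}$. The group $\Sigma$ acts $2$-transitively on the projective plane over $\F_{p_n}$. So its representation $\lambda_n$ on the space $K_n$ of functions with sum zero is irreducible, of dimension $p_n(p_n+1)$. The $\lambda_n$ are non-trivial and pairwise inequivalent. Since $k(n)$ divides $\dim K_n$, we may amplify $\phi_n$ and assume that it takes values in $\mathcal B(K_n)$. By Stinespring's theorem, $\phi_n$ is the compression of a representation of $B$ on a Hilbert space $H_n\supset K_n$.

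Let $\pi$ be the direct sum of these representations, acting on $H=\bigoplus H_n$, and let $e$ be the projection onto $\bigoplus K_n$. For $g\in\Sigma$, put $v_g=\bigoplus_n(\lambda_n(g)-1_{K_n})$, extended by zero on $(1-e)H$. Let $D$ be the separable $C^*$-algebra generated by $\pi(B)$, $e$ and the $v_g$. The projections onto the $K_n$ commute with $e$ and $v_g$, and satisfy \eqref{folner} for $\pi(B)$. Hence $D$ has an amenable trace $\tau_D$ with $\tau_D\circ\pi=\rho$ and $\tau_D(e)=1$.

Form the mapping cylinder
\[
A=\{(b,f)\in B\oplus C([0,1],D):f(0)=\pi(b)\},
\]
with $\alpha(b,f)=b$ and $\beta(b)=(b,\pi(b))$. As before, $\alpha\circ\beta=\id_B$ and $\beta\circ\alpha$ is homotopic to $\id_A$. The trace $\tau(b,f)=\tau_D(f(1))$ is amenable and $\tau\circ\beta=\rho$. By (iii), $\tau$ is quasidiagonal.

For $x\in D$, write $\hat x=(0,r\mapsto rx)\in A$. Apply Lemma \ref{glimm} to the sum of a faithful representation of $B$, composed with $\alpha$, and the evaluations at rational points of $(0,1]$. The resulting Hilbert space has the form $\HH=\HH_0\oplus(H\otimes L)$, with both summands reducing and $L$ infinite dimensional. On $H\otimes L$, the element $\beta(b)$ acts as $\pi(b)\otimes1$. The element $\hat x$ acts as $0\oplus(x\otimes m)$, for a fixed positive contraction $m$ on $L$. Let $P=P_i$ be the projections given by the lemma, and put $d=\Tr P$. All estimates below are as $i\to\infty$.

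Since $\tau(\hat e)=1$, we have $\Tr(P(1-\hat e))=o(d)$. The projection $z=0\oplus(e\otimes1)$ dominates $\hat e$, so
\begin{equation}\label{support}
\|(1-\hat e)P\|_{\HS}=o(\sqrt d),\qquad\|(1-z)P\|_{\HS}=o(\sqrt d).
\end{equation}
Put $U_g=1+(0\oplus(v_g\otimes1))$. This is a unitary representation of $\Sigma$, equal to $\bigoplus_n\lambda_n\otimes1_L$ on $z\HH$ and trivial on $(1-z)\HH$. We have
\[
U_g-1-\hat v_g=(U_g-1)(1-\hat e)=(1-\hat e)(U_g-1).
\]
Together with \eqref{support} and $\|[P,\hat v_g]\|\to0$, this gives $\|[P,U_g]\|_{\HS}=o(\sqrt d)$. Let $Q$ be as in Lemma \ref{kazhdan}, and put $R=Qz$. By Schur's lemma, \eqref{k1} and \eqref{support},
\begin{equation}\label{R}
R=\bigoplus_n1_{K_n}\otimes q_n,\qquad\|P-R\|_{\HS}=o(\sqrt d),
\end{equation}
where the $q_n$ are finite rank projections on $L$, almost all zero. In particular $\Tr R=d+o(d)$. Since $d\to\infty$, we can enlarge $q_1$ so that $\Tr R\geq d$ and \eqref{R} still holds.

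The polar decomposition can now be written $RP=W|RP|$, with $W^*W=P$ and $WW^*\leq R$. Then $\Tr(W^*P)=\Tr|RP|\geq\Tr(PR)$, and so
\[
\|W-P\|_{\HS}^2\leq2\big(d-\Tr(PR)\big)\leq2\|P-R\|_{\HS}^2=o(d).
\]
Define cpc maps $\phi,\psi:B\to\mathcal B(R\HH)$ by $\phi(b)=R\beta(b)R$ and $\psi(b)=W\beta(b)W^*$. By \eqref{R}, $\phi=\bigoplus_n\phi_n\otimes q_n$ is a finite direct sum of terms of $(\phi_n)$. Moreover,
\begin{gather*}
\|\psi(ab)-\psi(a)\psi(b)\|\leq\|a\|\,\|[P,\beta(b)]\|\to0,\\
\|\psi(b)-\phi(b)\|_2\leq2\|b\|\,\|W-R\|_{\HS}/\sqrt d\to0.
\end{gather*}
This proves \eqref{local}.

The last sentence of the theorem follows by letting $\rho$ range over the amenable traces on $B$, since $\tau\circ\beta$ is amenable whenever $\tau$ is.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corC}]
An amenable trace on a locally reflexive $C^*$-algebra generates an injective von Neumann algebra \cite[Theorems 3.2.2 and 4.3.3]{Brown}. For (i), apply Proposition \ref{injective} to $\tau\circ\sigma$, and then Theorem \ref{thmB} with $B=A$, $\alpha=\id_A$ and $\beta=\sigma$. For (ii), Propositions \ref{injective} and \ref{free} show that all amenable traces on $B_1*\dots*B_n$ are robustly quasidiagonal, so Theorem \ref{thmB} applies again.
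\end{proof}

It remains to prove Theorem \ref{thmD}. A trace $\tau$ on $A$ is \emph{MF} if there is a $^*$-homomorphism $\Phi:A\to\prod\M_{k(n)}/\bigoplus\M_{k(n)}$ such that $\tr(x_n)\to\tau(a)$ whenever $(x_n)$ represents $\Phi(a)$. Every quasidiagonal trace is MF.

\begin{proof}[Proof of Theorem \ref{thmD}]
The first assertion follows from Proposition \ref{traces}. Let $A=C^*(G)*C_0((0,1])$, and let $c$ be the positive contraction generating the second factor. Scaling $c$ to $0$ shows that $A$ is homotopy equivalent to $C^*(G)$. For $g\in G$, let $w_g=g+1-1_{C^*(G)}$, a unitary in the unitisation of $A$. For a trace $\tau$ on $A$, put
\[
\Delta_\tau(g)=\tau\big([w_g,c]^*[w_g,c]\big).
\]

We first show, following the argument of \cite{Eck}, that if $\tau$ is MF and $\Delta_\tau$ vanishes on $\theta(\Gamma)$, then it vanishes on $\Gamma$. Let $\Phi$ be as above, extended unitally. Lift $\Phi(w_g)$ to a sequence of unitaries $(w_{g,n})$, and lift $\Phi(c)$ to $(c_n)$. The operators $\Ad w_{g,n}$ on $\HH_n=(\M_{k(n)},\|\cdot\|_2)$ define a unitary representation $V$ of $G$ in the finite $C^*$-algebra $\prod\mathcal B(\HH_n)/\bigoplus\mathcal B(\HH_n)$.

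By property (T), there is a projection $p\in C^*(\Gamma)$ which acts in every representation as the projection onto the fixed vectors. The corresponding projection for $\theta(\Gamma)$ is $tpt^{-1}\geq p$. Finiteness forces $V(tpt^{-1})=V(p)$. Hence, in a Hilbert space ultraproduct of the $\HH_n$, every vector fixed by $\theta(\Gamma)$ is fixed by $\Gamma$. The vector $\xi=(c_n)$ satisfies $\|V(g)\xi-\xi\|^2=\Delta_\tau(g)$, which proves the claim.

We now construct an amenable trace without this property. Let $\Lambda_n$ be the kernel of $\Gamma\to(\Z/2^n)^3\rtimes\SL_3(\Z/2^n)$. In the $G$-set $G/\Lambda_n$, the subsets $F_k=t^{-k}\Gamma/\Lambda_n$ are finite, disjoint and of equal size, and $tF_k=F_{k-1}$. For $k\geq0$ they are $\Gamma$-invariant, because $\gamma t^{-k}=t^{-k}\theta^k(\gamma)$. Put $F=F_0\cup\dots\cup F_{n-1}$.

Represent $A$ on $\ell^2(G/\Lambda_n)$ by letting $G$ act by translation, and letting $c$ act as multiplication by the following function. It is zero off $F$. At the point $t^{-k}(w,s)\in F_k$, where $(w,s)\in\Gamma/\Lambda_n$, its value is the coefficient of $2^k$ in the binary expansion of the first coordinate of $s^{-1}w\in(\Z/2^n)^3$.

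The projection onto $\ell^2(F)$ commutes with $\Gamma$ and $c$, and $|tF\triangle F|=2|F|/n$. So these projections satisfy \eqref{folner} as $n\to\infty$. Let $\tau$ be a resulting amenable trace on $A$.

On $F_k$, the element $(v,s')\in\Gamma$ sends $(w,s)$ to $(2^kv+s'w,s's)$, so it adds $2^k(s's)^{-1}v$ to $s^{-1}w$. It therefore changes the value of $c$ exactly when the first coordinate of $(s's)^{-1}v$ is odd. This never happens if $v\in2\Z^3$, so $\Delta_\tau$ vanishes on $\theta(\Gamma)$. For $\gamma=((1,0,0),1)$, the vector $s^{-1}v$ is equidistributed modulo $2$ over the seven non-zero vectors of $\F_2^3$, and four of these have first coordinate $1$. Thus $\Delta_\tau(\gamma)=\frac47$, and $\tau$ is not MF.
\end{proof}

By Corollary \ref{corC}, no counterexample to Question \ref{q} can involve an exact algebra. Our methods do not decide whether this is because Brown's question has a positive answer for exact algebras. A positive answer for unital simple nuclear algebras is given in Lin's preprint \cite{Lin}.

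\begin{question}
Is there a separable exact $C^*$-algebra with an amenable trace which is not quasidiagonal?
\end{question}

\end{document}
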